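\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Ct}{\tilde C}
\newcommand{\Zt}{\tilde Z}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\et}{\tilde\eta}
\newcommand{\bt}{\tilde b}
\newcommand{\AS}{{\cal A}_S}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{On an exact Green-Kubo relationship for the liquid-solid friction coefficient\\ at walls of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a Green-Kubo relationship for the liquid-solid friction coefficient which holds for walls of any shape, for any system size and at any frequency. It uses the unconstrained equilibrium dynamics, and adds to the autocorrelation of the wall force its correlation with the shear stress in the liquid. The hydrodynamic relaxation cancels exactly in the sum, so that no flow problem has to be solved and the viscosity need not be known. The same argument gives the local friction tensor of a heterogeneous wall. The only assumption is that the viscous and frictional laws are local. For channels of arbitrary cross section, we also bound the error due to an interfacial layer of finite thickness.
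\end{abstract}
\maketitle

\section{Introduction}

Flow in channels of nanometric size depends as much on the walls as on the liquid \cite{Bocquet2010}. The relevant property of a wall is its friction coefficient $\lambda$, which relates the tangential force per unit area exerted by the liquid to the slip velocity,
\begin{equation}
{\bf f}=\lambda\,{\bf v}_s .
\label{Navier}
\end{equation}
Balancing this force against the viscous stress gives Navier's boundary condition, with a slip length $b=\eta/\lambda$ ($\eta$ is the shear viscosity).

Bocquet and Barrat \cite{BB94,BB13} proposed to obtain $\lambda$ from the equilibrium fluctuations of the total lateral force $F_w$ on a wall of area ${\cal A}$, through the Green-Kubo (GK) formula
\begin{equation}
\lambda=\frac{1}{{\cal A}\,k_BT}\int_0^\infty dt\,\langle F_w(t)F_w(0)\rangle .
\label{BB}
\end{equation}
In Ref.~\cite{BB13} it is derived from a Langevin equation for a massive wall, invariant along one direction.

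This formula is widely used, but the wall force also feels the slow flows of the liquid. Between two fixed plane walls, the integral measures the friction of the whole channel \cite{Harrowell}. For a semi-infinite liquid it vanishes \cite{Nakano19,Oga21}. Stopping the integration at the maximum underestimates $\lambda$, especially on wetting walls \cite{Oga23,Bui}.

Several remedies to this ``plateau problem'' are known (see Ref.~\cite{Roadmap} for a recent summary). One may solve the Stokes equation in the channel and compare the solution with the measured correlations \cite{Chen,Nakano20,Oga21,Oga23}. One may also freeze the momentum of the liquid, and convert the resulting effective friction into a slip length \cite{Bui}. Both routes need the solution of a flow problem, and they have been worked out for slits or circular tubes. Other methods use the velocity of an interfacial slab or of the interfacial molecules \cite{Hansen,Kannam,Huang}. For curved solids, projection operator theories express the friction through projected forces or a presumed plateau \cite{Camargo,Robertson}.

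The work closest to ours is that of Espa\~nol and coworkers \cite{Espanol,Torre}, who correct the GK matrix of a discretized markovian hydrodynamics between parallel walls. Cross correlations of the wall force with the stress enter their slip length, and the planar, memoryless case of our result is close to theirs. Such correlations also enter the hydrodynamic wall position \cite{BB94,Hadji}.

In this paper we show that, for a uniform wall of {\it any} shape,
\begin{equation}
\lambda=\frac{1}{\AS k_BT}\int_0^\infty\! dt\,
\Big\langle \Big[F(t)+\frac{\Sigma(t)}{b}\Big]F(0)\Big\rangle .
\label{main}
\end{equation}
In the simplest version, $\Sigma=\int\sigma_{xz}$ is the total shear stress of the liquid, $F=\oint\bs\tau\cdot{\bf f}$ and $\AS=\oint\tau^2$. The weight $\bs\tau$ is the tangential traction that a uniform unit shear stress would exert on the wall. A companion relation eliminates $b$, which leaves an explicit formula for $\lambda$, Eq.~(\ref{explicit}), exact at every frequency. We then extend it to a friction tensor that varies along the wall, and to an interface of finite thickness.

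\section{Non-markovian Langevin equation for the stress and the wall force}
\label{sec:langevin}

We consider a classical liquid with central pair forces, in canonical equilibrium, confined by walls with potentials $V_j$. The box may be periodic. Each wall is either fixed or, if its shape is invariant along $x$, free to slide along $x$ with a mass $M_j$ and momentum $P_j$. Let $\bs\sigma({\bf r})$ be the Irving-Kirkwood stress tensor \cite{IK}, and ${\bf f}_j({\bf r})=\sum_i\delta({\bf r}-{\bf r}_i)\nabla V_j({\bf r}_i)$ the density of force exerted on wall $j$. Equilibrium averages are subtracted from both.

Two kinds of test functions are needed. A {\it flow} $u$ is a velocity field ${\bf u}({\bf r})$ together with wall velocities $U_j$ (zero for a fixed wall). It defines the momentum
\begin{equation}
P[u]=\sum_i{\bf p}_i\cdot{\bf u}({\bf r}_i)+\sum_jP_jU_j .
\end{equation}
Equipartition gives $\langle P[u]P[u']\rangle=k_BT{\cal M}[u,u']$, with ${\cal M}[u,u']=\int\rho\,{\bf u}\cdot{\bf u}'+\sum_jM_jU_jU_j'$ and $\rho$ the mean mass density. A {\it pattern} $a=({\sf e},{\bf w})$ consists of a symmetric tensor field ${\sf e}$ and a vector field ${\bf w}_j$ for each wall. It defines the flux
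\begin{equation}
J[a]=\int\bs\sigma:{\sf e}+\sum_j\int{\bf f}_j\cdot{\bf w}_j .
\end{equation}
Every flow generates the pattern $Du$ made of its strain rate and its slip velocity: ${\sf e}$ is the symmetric part of $\nabla{\bf u}$, and ${\bf w}_j={\bf u}-U_j\hat{\bf x}$. Newton's equations then read
\begin{equation}
\frac{d}{dt}P[u]=-J[Du].
\label{newton}
\end{equation}

We now apply Mori's method \cite{Mori}. Choose any finite-dimensional space ${\cal U}$ of smooth flows, and define the fluctuating flow $v\in{\cal U}$ by $P[u]={\cal M}[u,v]$ for all $u\in{\cal U}$. Let ${\cal L}$ be the Liouville operator and $Q$ the projector orthogonal to these momenta. Fluxes are even and momenta are odd under time reversal, so that $QJ=J$. The random flux is $J^\perp[a](t)=e^{tQ{\cal L}Q}J[a]$. The projected and the true correlation functions are
\begin{align}
k_BT\,Z(t)[a,a']&=\langle J^\perp[a](t)\,J[a']\rangle ,\\
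k_BT\,C(t)[a,a']&=\langle J[a](t)\,J[a']\rangle .
\end{align}
The antisymmetry of ${\cal L}$ and Eq.~(\ref{newton}) give $(1-Q){\cal L}J^\perp[a](t)=Z(t)[a,Dv]$. Mori's identity is therefore the Langevin equation
\begin{equation}
J[a](t)=\int_0^t\!dt'\,Z(t')[a,Dv(t-t')]+J^\perp[a](t).
\label{langevin}
\end{equation}

A tilde will denote the Laplace transform at real $s>0$, and integrals to $t=\infty$ are understood as limits $s\to0$. The forms $\Ct$ and $\Zt$ are symmetric by time reversal. They are nonnegative because they are transforms of stationary autocorrelation functions.

Introduce the flow $u_a=-\langle\tilde v(s)J[a]\rangle/k_BT$. Multiplying Eqs.~(\ref{langevin}) and (\ref{newton}) by a flux at time zero and averaging, one finds
\begin{align}
\Ct[a',a]&=\Zt[a',a-Du_a],\label{response}\\
s{\cal M}[u,u_a]&=\Zt[Du,a-Du_a]\label{stokes}
\end{align}
for all $u\in{\cal U}$. The second equation is the stationarity condition of a strictly convex problem, whose value is given by the first:
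\begin{equation}
\Ct[a,a]=\min_{u\in{\cal U}}\Big\{s{\cal M}[u,u]+\Zt[a-Du,a-Du]\Big\}.
\label{min}
\end{equation}
Up to this point no approximation has been made.

Equation~(\ref{min}) shows why Eq.~(\ref{BB}) cannot be taken literally. The force on a sliding wall of mass $M$ is $-J[Du]$, where $u$ moves this wall alone at unit velocity. The transform of its autocorrelation is thus at most $k_BTMs$, and vanishes as $s\to0$ for any number of particles. The nonzero limit of Ref.~\cite{BB13} comes from the slope of the wall velocity autocorrelation at $t=0^-$, which is zero for differentiable trajectories.

The viscosity and the friction coefficient enter through our one assumption, namely that the kernel $Z$ is local in space. The liquid fills a domain $\Omega$ with a smooth boundary and outward normal ${\bf n}$. The flows and the fields ${\bf w}$ are tangent to the walls, and
\begin{align}
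\Zt[a,a']={}&\int_\Omega\big(2\et\,{\sf e}_0:{\sf e}'_0+\tilde K\,{\rm tr}\,{\sf e}\;{\rm tr}\,{\sf e}'\big)\nonumber\\
&+\oint_{\partial\Omega}{\bf w}\cdot\lt\cdot{\bf w}' ,
\label{local}
\end{align}
where ${\sf e}_0$ is the traceless part of ${\sf e}$. Here $\et(s)>0$ is the viscosity. The friction $\lt({\bf r},s)$ is a positive definite tensor in the tangent plane \cite{Bazant}, bounded and with bounded inverse. The kernel $\tilde K(s)>0$ contains the bulk viscosity and the compressibility, and will drop out. The dependence on $s$ is arbitrary, and $\eta$, $\lambda$ are the limits at $s=0$.

With Eq.~(\ref{local}), the Langevin equation reduces to Newton's law of viscosity and to Eq.~(\ref{Navier}), with memory and noise. This is the usual fluctuating hydrodynamics with slip \cite{Bedeaux,Nakano19}. In this continuum description ${\cal U}$ is enlarged to all tangent flows with a square integrable gradient, and Eq.~(\ref{stokes}) becomes the unsteady Stokes problem. We shall not need its solution.

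\section{Green-Kubo expression for the friction coefficient}

\subsection{Fluxes without hydrodynamic relaxation}

Call a pattern $a^*$ {\it balanced} if
\begin{equation}
\Zt[a^*,Du]=0\quad\hbox{for all }u\in{\cal U}.
\label{balanced}
\end{equation}
The stress and the wall force associated with such a pattern do not accelerate the liquid or the walls. Setting $a'=a^*$ in Eq.~(\ref{response}) gives
\begin{equation}
\Ct[a^*,a]=\Zt[a^*,a]\quad\hbox{for all }a .
\label{key}
\end{equation}
A balanced flux therefore has the same correlations under the true and the projected dynamics. This holds for the Newtonian system itself, without Eq.~(\ref{local}).

The converse is also true. If $\Ct[a,a]=\Zt[a,a]$, then $u=0$ is the minimizer in Eq.~(\ref{min}), and Eq.~(\ref{stokes}) says that $a$ is balanced. Now, in the continuum description, a pattern $(0,{\bf w})$ with ${\bf w}\ne0$ is never balanced, since $\oint{\bf w}\cdot\lt\cdot{\bf u}\neq0$ for some flow. Thus {\it every} weighted sum of wall forces strictly underestimates the friction, at every $s>0$. A stress term is unavoidable.

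Balanced patterns are easy to construct, in the manner of the self-equilibrated stresses used in the complementary energy principle of elasticity \cite{Prager}. Let ${\sf S}({\bf r})$ be a symmetric, traceless tensor field with $\nabla\cdot{\sf S}=0$, periodic if the box is. Let
\begin{equation}
\bs\tau=-({\sf S}\cdot{\bf n})_\parallel
\end{equation}
be its tangential traction, assumed not to vanish identically. If wall $j$ slides, we also require $\oint_j\tau_x=0$; this restriction is lifted for plane walls in Sec.~\ref{sec:slit}. Consider
\begin{equation}
a^*=\big({\sf S}/2\et,\ \lt^{-1}\cdot\bs\tau\big).
\label{astar}
\end{equation}
The transport coefficients cancel in Eq.~(\ref{local}), and for any $a=({\sf e},{\bf w})$
\begin{equation}
\Zt[a^*,a]=\int_\Omega{\sf S}:{\sf e}+\oint\bs\tau\cdot{\bf w}.
\label{pairing}
\end{equation}
For $a=Du$, the divergence theorem and ${\bf u}\cdot{\bf n}=0$ turn the first term into $-\oint\bs\tau\cdot{\bf u}$. What remains is $-\sum_jU_j\oint_j\tau_x=0$. Hence $a^*$ is balanced, whatever the shape of $\Omega$.

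A constant ${\sf S}$ is admissible for all fixed walls, and for sliding tubes of any cross section. For walls invariant along $x$ one may also take $S_{xy}=\partial_z\Psi$, $S_{xz}=-\partial_y\Psi$ with any smooth function $\Psi(y,z)$. Choosing $\Psi$ with a small support gives relations that involve only the neighborhood of one point of the wall.

\subsection{Uniform walls}

Suppose that $\lt$ is a scalar, independent of position. Define $a_F=(0,\bs\tau)$ and $a_\Sigma=({\sf S}/2,0)$, with fluxes
\begin{equation}
F=\oint\bs\tau\cdot{\bf f},\qquad \Sigma=\frac12\int_\Omega{\sf S}:\bs\sigma ,
\end{equation}
and the two geometrical constants
\begin{equation}
\AS=\oint\tau^2,\qquad V_S=\frac12\int_\Omega{\sf S}:{\sf S}.
\end{equation}
Microscopically, $F=\sum_{i,j}\bs\tau({\bf r}_i)\cdot\nabla V_j({\bf r}_i)$, with $\bs\tau$ continued along the normals. For $S_{xz}=S_{zx}=1$, the other components being zero, $\Sigma$ is the total shear stress and $V_S$ is the volume. Then $\tau^2=n_x^2+n_z^2-4n_x^2n_z^2$, so that $\AS$ is $2/5$ of the wall area for a sphere or an isotropic porous medium.

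We write $\Ct_{F\Sigma}=\Ct[a_F,a_\Sigma]$, and so on. Since $a^*=a_F/\lt+a_\Sigma/\et$, Eqs.~(\ref{key}) and (\ref{pairing}) with $a=a_F$ and $a=a_\Sigma$ give
\begin{equation}
\frac{\Ct_{FF}}{\lt}+\frac{\Ct_{F\Sigma}}{\et}=\AS,\qquad
\frac{\Ct_{F\Sigma}}{\lt}+\frac{\Ct_{\Sigma\Sigma}}{\et}=V_S .
\label{system}
\end{equation}
The matrix of this system is positive definite. Indeed, $\Ct[a,a]=0$ in Eq.~(\ref{min}) requires first $u=0$ and then $a=0$. Solving, we obtain our main result,
\begin{equation}
\lt(s)=\frac{\Ct_{FF}\Ct_{\Sigma\Sigma}-\Ct_{F\Sigma}^2}{\AS\Ct_{\Sigma\Sigma}-V_S\Ct_{F\Sigma}} ,
\label{explicit}
\end{equation}
together with
\begin{equation}
\et(s)=\frac{\Ct_{FF}\Ct_{\Sigma\Sigma}-\Ct_{F\Sigma}^2}{V_S\Ct_{FF}-\AS\Ct_{F\Sigma}} .
\label{expliciteta}
\end{equation}
These formulas hold for every $s>0$, and so determine both memory functions. The geometry enters only through $\AS$ and $V_S$, while the density and the wall masses do not enter at all. Dropping the cross correlation would give back Eq.~(\ref{BB}) and the bulk GK formula for the viscosity.

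To obtain Eq.~(\ref{main}), set $\tilde\xi=\Ct_{FF}/(\AS\lt)$. This number lies between 0 and 1 by Eq.~(\ref{min}). The first of Eqs.~(\ref{system}) gives $\Ct_{F\Sigma}=\AS\et(1-\tilde\xi)$, whence
\begin{equation}
\frac{\Ct_{FF}+\Ct_{F\Sigma}/b}{\AS\lambda}
=\tilde\xi\,\frac{\lt(s)}{\lambda}+(1-\tilde\xi)\,\frac{\et(s)}{\eta}.
\label{convex}
\end{equation}
The right-hand side lies between $\lt/\lambda$ and $\et/\eta$. It therefore tends to 1 as $s\to0$, {\it uniformly in the shape and size of the system}. This proves Eq.~(\ref{main}), and shows that the order of the limits of large time and large size is immaterial. If the two memory functions have finite first moments, the relative error at finite $s$ is at most of order $s$ times a memory time.

The plateau can also be exhibited in real time. Let $\Lambda_{FF}(t)=\int_0^tC_{FF}(t')dt'$, and similarly for the other pairs. For exponential memories, $\lt=\lambda/(1+st_\lambda)$ and $\et=\eta/(1+st_\eta)$, we divide Eq.~(\ref{system}) by $s$ and invert the transform:
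\begin{equation}
\frac{\Lambda_{FF}+t_\lambda\dot\Lambda_{FF}}{\lambda}+\frac{\Lambda_{F\Sigma}+t_\eta\dot\Lambda_{F\Sigma}}{\eta}=\AS
\label{plateau}
\end{equation}
for all $t>0$. The second of Eqs.~(\ref{system}) is treated in the same way. Without memory, the integral in Eq.~(\ref{main}) is thus independent of its upper limit.

\subsection{Heterogeneous and anisotropic walls}

We return to a general tensor $\lt({\bf r},s)$. For a number $\alpha$ and a tangent field ${\bf w}$, let $a=(\alpha{\sf S}/2,{\bf w})$ and
\begin{equation}
\Phi(\alpha,{\bf w})=\Ct[a,a]-2\alpha V_S-2\oint\bs\tau\cdot{\bf w}.
\label{Phi}
\end{equation}
This functional contains only the equilibrium autocorrelation of $\alpha\Sigma+\oint{\bf w}\cdot{\bf f}$, and known geometrical terms. By Eqs.~(\ref{key}) and (\ref{pairing}), the last two terms equal $-2\Ct[a^*,a]$, so that
\begin{equation}
\Phi=\Ct[a-a^*,a-a^*]-\Ct[a^*,a^*].
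\end{equation}
As $\Ct$ is positive definite, $\Phi$ has a unique minimum, located at
\begin{equation}
\alpha=1/\et(s),\qquad {\bf w}({\bf r})=\lt^{-1}({\bf r},s)\cdot\bs\tau({\bf r}).
\label{localGK}
\end{equation}

For fixed walls, constant tensors ${\sf S}$ suffice to determine the whole friction tensor at each point. If ${\bf t}$ is any tangent vector at a point with normal ${\bf n}$, the choice ${\sf S}={\bf n}{\bf t}+{\bf t}{\bf n}$ gives $\bs\tau=-{\bf t}$ there.

The minimization is a finite linear problem when the wall consists of uniform isotropic patches, on each of which $\bs\tau\not\equiv0$. Let $F_p$ and ${\cal A}_p$ be the contributions of patch $p$ to $F$ and $\AS$. Then
\begin{equation}
\sum_q\frac{\Ct_{pq}}{\lt_q}+\frac{\Ct_{p\Sigma}}{\et}={\cal A}_p,\quad
\sum_q\frac{\Ct_{\Sigma q}}{\lt_q}+\frac{\Ct_{\Sigma\Sigma}}{\et}=V_S .
\end{equation}
This system is again positive definite, and gives the friction of every patch. The hydrodynamic interactions between patches are included exactly.

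\subsection{Interfaces of finite thickness}

A real interface is not a surface, and we now bound the resulting error. The first step holds for any kernel $\Zt$. Suppose that a balanced pattern satisfies $\Zt[a^*,a_F]=\AS$ and $\Zt[a^*,a_\Sigma]=V_S$, and has the form
\begin{equation}
a^*=a_F/\lt+a_\Sigma/\et+Du_1+a_1
\label{split}
\end{equation}
with $u_1\in{\cal U}$. Let $\hat\lambda$ and $\hat\eta$ be the values returned by Eqs.~(\ref{explicit}) and (\ref{expliciteta}). By Eq.~(\ref{key}), $a_F/\hat\lambda+a_\Sigma/\hat\eta$ is the projection of $a^*$ on the plane spanned by $a_F$ and $a_\Sigma$, for the scalar product $\Ct$. The error
\begin{equation}
\epsilon=\epsilon_Fa_F+(1/\hat\eta-1/\et)\,a_\Sigma,\quad \epsilon_F=1/\hat\lambda-1/\lt,
\end{equation}
is then the projection of $Du_1+a_1$. A projection does not increase the norm, so the choice $u=u_1$ in Eq.~(\ref{min}) gives
\begin{equation}
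\Ct[\epsilon,\epsilon]\le\Delta^2\equiv s{\cal M}[u_1,u_1]+\Zt[a_1,a_1].
\label{Delta}
\end{equation}

We apply this to a fixed channel, invariant along $x$ but of arbitrary cross section, and to flows $u(y,z)$ along $x$. All quantities are per unit length. The section is divided into a core $\Omega$, where the liquid has its bulk properties, and a layer of thickness $d$ between $\partial\Omega$ and the solid. The dividing curve $\partial\Omega$ need not be at the hydrodynamic wall position.

Let $\ell$ be the arc length on $\partial\Omega$, ${\bf t}$ its unit tangent, $\kappa$ its curvature and $p$ its length. Let $R\ge2d$ be such that $|\kappa|\le1/R$ and the inward normals of length $R$ do not cross. Points of the layer are labeled by $\ell$ and by their distance $\zeta$ from $\partial\Omega$. The area element is $h\,d\ell\,d\zeta$, with $h=1+\kappa\zeta$ between $1/2$ and $3/2$.

A pattern is now a shear rate vector ${\bf e}$ in the cross section and a velocity $w$, with $Du=(\nabla u,u)$. We replace Eq.~(\ref{local}) by
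\begin{equation}
\Zt[a,a]=\int_\Omega\et\,e^2+\int_{\rm layer}\big[\eta_l(\zeta)e^2+\lambda_l(\zeta)w^2\big].
\end{equation}
The viscosity profile $\eta_l$ is arbitrary between two positive bounds $\eta_-$ and $\eta_+$. The friction density $\lambda_l\ge0$ is any bounded, nonzero profile. Both may depend on $s$. The density is $\rho$ in the core and at most $\rho_+$ in the layer.

The friction coefficient of this interface is defined on a flat wall. A unit shear stress produces there the profile $W(\zeta)$ given by
\begin{equation}
(\eta_lW')'=\lambda_lW,\qquad \eta_lW'|_0=-1,\quad \eta_lW'|_d=0,
\label{layer}
\end{equation}
and $1/\lt=W(0)$ is the slip velocity at the dividing surface. Integrating Eq.~(\ref{layer}) against $1$ and against $W$ gives
\begin{equation}
\int_0^d\!\lambda_lW=1,\qquad\int_0^d\!\big(\eta_lW'^2+\lambda_lW^2\big)=\frac1{\lt}.
\label{sums}
\end{equation}
Moreover $W\ge0$ by the maximum principle. Hence $\eta_lW'$ increases from $-1$ to $0$, and $|W-W(0)|\le\zeta/\eta_-$.

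Take a unit vector ${\bf g}$ in the cross section, and $\tau(\ell)=-{\bf g}\cdot{\bf n}$. Let $a_F=(0,\tau)$, and let $a_\Sigma=({\bf g},0)$ in the core and zero in the layer. Thus $\Sigma$ is the shear stress {\it of the core only}, and $V_S$ is the area of the core. Define
\begin{equation}
a^*=\begin{cases}({\bf g}/\et,\ 0)&\hbox{in the core},\\
(\tau W'{\bf n}/h,\ \tau W/h)&\hbox{in the layer}.\end{cases}
\end{equation}
In $\Zt[a^*,Du]$, the core contributes $-\oint\tau u$. The layer contributes $+\oint\tau u$, after an integration by parts with Eq.~(\ref{layer}). So $a^*$ is balanced. By Eq.~(\ref{sums}), its products with $a_F$ and $a_\Sigma$ are exactly $\AS$ and $V_S$.

Equation~(\ref{split}) holds with $u_1$ and $a_1=({\bf e}_1,w_1)$ vanishing in the core, and given in the layer by
\begin{align}
u_1&=\tau\,[W-W(0)],\qquad w_1=(h^{-1}-1)\,\tau W,\nonumber\\
{\bf e}_1&=(h^{-1}-1)\,\tau W'{\bf n}-h^{-1}\partial_\ell\tau\,[W-W(0)]\,{\bf t}.
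\end{align}
Using $h(h^{-1}-1)^2\le2d^2/R^2$, $|\partial_\ell\tau|\le1/R$ and Eq.~(\ref{sums}), we find
\begin{equation}
\Delta^2\le\frac{2d^2\AS}{R^2\lt}+\frac{d^3}{\eta_-^2}\Big(\frac{2\eta_+p}{3R^2}+\frac{s\rho_+\AS}{2}\Big).
\label{Delta2}
\end{equation}

It remains to extract $\epsilon_F$. Let $\phi$ be a function on $\Omega$ with zero mean, equal to 1 on $\partial\Omega$. Let $a_\phi$ be $(\phi\,{\bf g}/\et,0)$ in the core and $a^*$ in the layer. Then $\Zt[a_\phi,\epsilon]=\AS\epsilon_F$ and $\Zt[a_\phi,Du]=-\int_\Omega u\,{\bf g}\cdot\nabla\phi$. For every flow, therefore,
\begin{equation}
\AS\epsilon_F=\Zt[a_\phi,\epsilon-Du]-\int_\Omega u\,{\bf g}\cdot\nabla\phi .
\end{equation}
We apply the Cauchy-Schwarz inequality, minimize over $u$ with Eq.~(\ref{min}), and use Eq.~(\ref{Delta}). With the viscous length $\delta_s=(\et/\rho s)^{1/2}$, this gives
\begin{equation}
\epsilon_F^2\le\frac{\Delta^2}{\AS^2}\Big[\frac{2\AS}{\lt}+\frac1{\et}\int_\Omega\big(\phi^2+\delta_s^2|\nabla\phi|^2\big)\Big].
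\label{bound}
\end{equation}

For $\delta_s\le R/2$, take for $\phi$ a linear ramp of width $\delta_s$ along $\partial\Omega$, shifted and rescaled to have zero mean. The integral in Eq.~(\ref{bound}) is then at most a constant times $p\,\delta_s$. Of two orthogonal directions ${\bf g}$, one has $\AS\ge p/2$. For this direction, and with $\bt=\et/\lt$, the error expressed as a length obeys
\begin{equation}
\et\,\Big|\frac1{\hat\lambda}-\frac1{\lt}\Big|\le c\,d\,\sqrt{(\bt+\delta_s)\Big(\frac{\bt}{R^2}+\frac d{\delta_s^2}\Big)} .
\label{final}
\end{equation}
The constant $c$ depends only on $\eta_\pm/\et$ and $\rho_+/\rho$.

For $d\ll\delta_s\ll R$ and $\bt\lesssim\delta_s$, this error is {\it much smaller than the thickness of the interface}. By comparison, the force autocorrelation alone makes an error $\delta_s$ on a plane wall, as shown below. Equation~(\ref{explicit}) thus remains accurate for slip lengths of the order of $d$, where Eq.~(\ref{BB}) has no plateau.

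\section{Examples: Stokes dynamics in a slit and in a tube}

The cancellation can be checked directly when the Stokes problem is solvable. In both geometries below, the flows and $\bs\tau$ are along $x$. The solution $\psi$ of $\nabla^2\psi=q^2\psi$, with $q=1/\delta_s$ and $\psi=\tau$ on the wall, satisfies $\et\,\partial_n\psi=\tilde\gamma\tau$ for some number $\tilde\gamma(s)$. Solving Eq.~(\ref{stokes}) separately for $a_F$ and $a_\Sigma$, with fixed walls, gives the flows $(1-\tilde\xi)\psi$ and $-\bt(1-\tilde\xi)\psi$, where
\begin{equation}
\tilde\xi=\tilde\gamma/(\lt+\tilde\gamma).
\end{equation}
Equation~(\ref{response}) then yields
\begin{align}
\Ct_{FF}&=\AS\lt\,\tilde\xi,\qquad \Ct_{F\Sigma}=\AS\et\,(1-\tilde\xi),\nonumber\\
\Ct_{\Sigma\Sigma}&=\et\,V_S-\AS\et\,\bt\,(1-\tilde\xi).
\label{three}
\end{align}
The hydrodynamic function $\tilde\xi$ drops out of Eqs.~(\ref{system}), as it should.

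\subsection{Planar geometry}
\label{sec:slit}

Consider two identical walls of area ${\cal A}$ at $z=\pm H/2$, with $S_{xz}=1$. Then $F$ is the force on the lower wall minus that on the upper wall, $\AS=2{\cal A}$ and $V_S={\cal A}H$. One finds
\begin{equation}
\tilde\gamma=\et\,q\coth(qH/2).
\end{equation}
For $H\to\infty$, $\tilde\xi=\bt q/(1+\bt q)$ is the memory kernel of Ref.~\cite{BB13}. In this limit $\AS/\Ct_{FF}=(\bt+\delta_s)/\et$, which is the error quoted above. Without memory in $\lambda$ and $\eta$, and with $\nu=\eta/\rho$,
\begin{equation}
\frac{\Lambda_{FF}(t)}{\AS\lambda}=1-\frac{\Lambda_{F\Sigma}(t)}{\AS\eta}=e^{\nu t/b^2}\,{\rm Erfc}\sqrt{\nu t/b^2}.
\end{equation}
The decay of $\Lambda_{FF}$ is known \cite{Oga23}. The cross correlation gains exactly what the autocorrelation loses.

At finite $H$ and $s\to0$, the three correlations become proportional, because $\Sigma-HF/2$ is a time derivative. They then determine only the combination $H/\eta+2/\lambda$ of Ref.~\cite{Harrowell}. Equation~(\ref{explicit}) is therefore best used with $\delta_s<H$, which also avoids long integration times.

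If both walls slide with mass $M$, the condition $\oint_j\tau_x=0$ fails, but the correction is simple. Consider the pattern $a=a^*+a_F{\cal A}/(Ms)$. Equation~(\ref{stokes}) is solved by a liquid at rest and $U_j=-\tau_j{\cal A}/(Ms)$, for which $a-Du_a=a^*$. Hence Eqs.~(\ref{system}) hold with
\begin{equation}
\frac1{\lt}\ \longrightarrow\ \frac1{\lt}+\frac{\cal A}{Ms},
\end{equation}
and the friction is obtained exactly for any wall mass.

\subsection{Cylindrical geometry}

For a tube of radius $R$ and length $L$, take $S_{x\alpha}=\partial_\alpha\chi_k$ with $\chi_k=(R/k)(r/R)^k\cos k\theta$ and $k\ge1$. Then $\tau=-\cos k\theta$, $\AS=\pi RL$ and $V_S=\pi R^2L/k$. The wall mass plays no role, and
\begin{equation}
\tilde\gamma=\et\,q\,I_k'(qR)/I_k(qR),
\end{equation}
with $I_k$ the modified Bessel function. As $s\to0$, $\tilde\gamma$ tends to $k\eta/R$. Let $F_k$ be the axial wall force weighted by $\cos k\theta$. Its GK integral
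\begin{equation}
\lambda_k=\frac1{\pi RL\,k_BT}\int_0^\infty dt\,\langle F_k(t)F_k(0)\rangle
\end{equation}
is nonzero, unlike that of the total force, and obeys $1/\lambda_k=1/\lambda+R/(k\eta)$. Two harmonics eliminate the viscosity:
\begin{equation}
\frac1\lambda=\frac2{\lambda_2}-\frac1{\lambda_1}.
\end{equation}
In a tube, the static friction coefficient thus follows exactly from the wall forces alone, although no single force autocorrelation equals it.

\section{Conclusion}

We have obtained a Green-Kubo relationship for liquid-solid friction that uses the true equilibrium dynamics and requires no knowledge of the flow. The fluxes free of hydrodynamic relaxation are exactly those built on a stress field in mechanical equilibrium. The wall force alone is not of this kind, but becomes so when combined with the shear stress of the liquid. This gives the friction coefficient at every frequency for walls of arbitrary shape, and its local value on heterogeneous and anisotropic walls. It applies to curved pores, pore entrances and disordered porous solids, where no analytical flow solution is available.

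The identity (\ref{key}) is exact for Newtonian dynamics. Its interpretation in terms of $\lambda$ and $\eta$ rests on the locality assumption (\ref{local}), which we have not derived from the molecular dynamics. This assumption leaves out nonlinear couplings between hydrodynamic modes, as well as couplings to heat or solute transport. The bound (\ref{final}) is established for a layered interface in a channel invariant along one direction. We have not tested the formulas in simulations. Since every admissible ${\sf S}$ must give the same $\lt$ and $\et$, a single equilibrium trajectory would provide both the coefficients and a test of their locality.

\end{document}
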